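# Chow rings of matroids are large quotients of Stanley–Reisner rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastroeni and McCullough proved that the Chow ring of a matroid is Koszul. We prove that it has a linear resolution over the Stanley–Reisner ring of the Bergman fan, and that the Chow ring of every loopless quotient matroid has a linear resolution over it. Both statements also hold for augmented Chow rings. For every simplicial refinement of a Bergman fan, and for every simplicial fan on the tropical linear space of a supersolvable matroid, we show that the Chow ring has a rational Poincaré series and is Koszul exactly when the fan is flag. This decides Koszulness for all building sets on supersolvable matroids. We also give a graded atomic lattice whose Chow ring is not Koszul, answering a question of Mastroeni and McCullough.

## 1. Introduction

### 1.1. Setting

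Let $k$ be a field. All algebras are commutative and standard graded over $k$. For a finitely generated graded $R$-module $X$, put
$$P^R_X=\sum_{i,j}\dim_k\operatorname{Tor}^R_i(X,k)_j\,s^jt^i,\qquad P^R=P^R_k.$$
The module $X$ has a *linear resolution* if $P^R_X$ is a series in $st$, and $R$ is *Koszul* if $k$ has one. A surjection $R\to S$ is *large* if $\operatorname{Tor}^R(k,k)\to\operatorname{Tor}^S(k,k)$ is surjective [Lev].

Let $M$ be a loopless matroid of rank $r$ on $E=\{0,1,\dots,n\}$, and write $[n]=\{1,\dots,n\}$. For $w\in\mathbb R^E$, let $M_w$ be the matroid formed by the bases of maximum $w$-weight. If $\varnothing=F_0\subsetneq\dots\subsetneq F_q=E$ are the upper level sets $\{i:w_i>c\}$ of $w$, then by [AK]
$$M_w=\bigoplus_{a=1}^q (M|F_a)/F_{a-1}.\tag{1}$$

The *tropical linear space* $T(M)\subseteq\mathbb R^E/\mathbb R\mathbf 1$ consists of those $w$ for which $M_w$ is loopless. Equivalently, all upper level sets of $w$ are flats; equivalently, the minimum of $w$ on each circuit is attained at least twice. We always choose representatives with $w_0=0$.

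An *$M$-fan* is a rational simplicial fan $\Sigma$ with support $T(M)$. **We assume throughout that $\operatorname{char}k=0$ or that $\Sigma$ is unimodular.** We regard $\Sigma$ as a simplicial complex on its rays $\rho$, with primitive generators $v_\rho$ and Stanley–Reisner ring $k[\Sigma]$. It is *flag* if all its minimal nonfaces have two elements. Its Chow ring is
$$A(\Sigma)=k[\Sigma]/(\ell_1,\dots,\ell_n),\qquad \ell_i=\sum_\rho (v_\rho)_i\,x_\rho .$$

Every building set $\mathcal G\ni E$ of the lattice of flats $\mathcal L$ gives a unimodular $M$-fan, the nested set fan. Its Chow ring is the Feichtner–Yuzvinsky ring $D(\mathcal L,\mathcal G)$ over $k$ [FY, FS]. The maximal building set gives the Bergman fan $\Sigma_M$, whose cones are spanned by the indicator vectors $e_F$ of chains of proper nonempty flats. The ring $A(\Sigma_M)$ is the Chow ring $\underline{\mathrm{CH}}(M)$.

### 1.2. Previously known results

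* Mastroeni and McCullough [MM] proved that $\underline{\mathrm{CH}}(M)$ and the augmented Chow ring $\mathrm{CH}(M)$ are Koszul, and hence have rational Poincaré series. Their Koszul filtrations also give linear resolutions for the Chow rings of the truncation of $M$ and of its restrictions to flats.
* Dotsenko [Dot] proved that $H^*(\overline{\mathcal M}_{0,n})$ is Koszul. He also proved that a smooth projective toric variety has Koszul cohomology if and only if its fan is flag.
* Coron [Cor] found quadratic Gröbner bases for *supersolvable built lattices*. These have a maximal chain of modular flats whose nonzero members $X_a$ lie in $\mathcal G$ and satisfy $X_a\wedge G\in\mathcal G\cup\{\hat0\}$ for all $G\in\mathcal G$. Their nested set complexes are flag.
* In general, flagness is neither sufficient nor necessary. Coron, Ferroni and Li give a flag building set on $U_{5,6}$ whose Chow ring is not Koszul [CFL, Example 9.4], and augmented Chow rings come from building sets that need not be flag. Xiong [Xio] gives a necessary condition: every non-atom of $\mathcal G$ must be a join of two smaller members.

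### 1.3. New results

A set $I$ is *nbc* in a matroid on an ordered ground set if no circuit $C$ satisfies $C\setminus\min C\subseteq I$. Let $\mathcal N$ be the collection of subsets of $[n]$ that are nbc in $M$. For $I\in\mathcal N$, the points $w\in T(M)$ such that $I$ is nbc in $M_w$ form a subfan $\Sigma_I$ of $\Sigma$ (Section 4).

**Theorem A.** *Let $M$ be a simple matroid and $\Sigma$ an $M$-fan. Assume one of the following.*

* (a) *$\Sigma$ refines $\Sigma_M$.*
* (b) *$M$ is supersolvable.*
* (c) *There are flats $Y=X_0\subset\dots\subset X_p=E$, each $X_{a-1}$ a modular hyperplane of $M|X_a$, such that no function $w_i-w_j$ with $i,j\in Y$ takes both positive and negative values on one cone of $\Sigma$.*

*Cases (a) and (b) are the cases $Y=E$ and $Y=\varnothing$ of (c). Number $E$ so that each $X_a$ is an initial segment. Then:*

1. *The surjection $k[\Sigma]\to A(\Sigma)$ is large.*
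2. *The Poincaré series of $A(\Sigma)$ is rational, and*
$$\frac1{P^{A(\Sigma)}}=\sum_{I\in\mathcal N}\frac{(st)^{|I|}}{P^{k[\Sigma_I]}}.$$
3. *For $j\ge3$, the number of minimal relations of $A(\Sigma)$ of degree $j$ equals the number of minimal nonfaces of $\Sigma$ of size $j$.*
4. *$A(\Sigma)$ is Koszul $\iff$ $A(\Sigma)$ is quadratic $\iff$ $\Sigma$ is flag. In that case $A(\Sigma)$ has a linear resolution over $k[\Sigma]$.*

Theorem A contains the main theorem of [MM] and the Koszulness statements of [Dot] and [Cor] above. It does not produce Gröbner bases. The next consequence removes Coron's compatibility hypothesis and replaces it by an exact criterion.

**Corollary B.** *Let $\mathcal G$ be any building set of a supersolvable geometric lattice $\mathcal L$. Then $D(\mathcal L,\mathcal G)$ has a rational Poincaré series. It is Koszul if and only if it is quadratic, if and only if the nested set complex is flag.*

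A matroid $N$ on the same ground set is a *quotient* of $M$ if every flat of $N$ is a flat of $M$.

**Theorem C.** *Let $M$ be any loopless matroid and $N$ a loopless quotient of $M$.*

1. *$\underline{\mathrm{CH}}(M)$ has a linear resolution over $k[\Sigma_M]$, and $\underline{\mathrm{CH}}(N)$ has a linear resolution over $\underline{\mathrm{CH}}(M)$.*
2. *$\mathrm{CH}(M)$ has a linear resolution over the quadratic monomial ring in its standard presentation, and is Koszul. Moreover, $\mathrm{CH}(N)$ has a linear resolution over $\mathrm{CH}(M)$.*

The main theorem of [MM] is the case of (1) in which $N$ has rank one, so that $\underline{\mathrm{CH}}(N)=k$.

In [MM, Section 6] it is asked whether the Chow ring of every graded atomic lattice, with its maximal building set, is Koszul. The answer is no.

**Theorem D.** *Let $\mathcal L$ be the face lattice of the free sum of a tetrahedron and a triangle. Then $D(\mathcal L,\mathcal G_{\max})$ is not Koszul over any field.*

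As noted in [MM], the linear relations of a Chow ring do not in general form a regular sequence. Our method is to compute their successive colon ideals exactly, using broken circuits. It was suggested by the Orlik–Solomon and tropical models of Chow rings in [BDF, AP]. The role of induced subcomplexes was suggested by the link conditions for cube complexes in [DJS, HW]. The proofs use no results from these four papers.

## 2. Large homomorphisms

**Theorem 2.1** (Levin [Lev, Theorem 1.1]). *A surjection $R\to S$ is large if and only if the map $\operatorname{Tor}^R(S,k)\to\operatorname{Tor}^R(k,k)$ induced by $S\to k$ is injective. In that case $P^R=P^R_S\,P^S$.*

Levin states this for local rings, with $s=1$. The graded form follows by localizing. Indeed, the change-of-rings spectral sequence gives $P^R\le P^R_SP^S$ coefficientwise, so equality at $s=1$ forces equality.

We use three immediate facts.

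* **(L1)** Composites of large maps are large. If a composite of surjections $R\to S\to S'$ is large, then so is $S\to S'$.
* **(L2)** If $\Gamma$ is an induced subcomplex of $\Delta$, then $k[\Delta]\to k[\Gamma]$ is large, because it has an algebra section.
* **(L3)** If $R$ is Koszul and $R\to S$ is large, then $S$ is Koszul and has a linear resolution over $R$.

The next lemma is essentially also due to Levin.

**Lemma 2.2.** *Let $\ell$ be a nonzero linear form in $Q$, and put $Q'=Q/(0:\ell)$ and $Q''=Q/(\ell)$. If $Q\to Q'$ is large, then $Q\to Q''$ is large and*
$$1/P^{Q''}=1/P^Q+st/P^{Q'}.$$

*Proof.* Choose a $Q$-linear map $Q_+\to k(-1)$ sending $\ell$ to $1$. The composite
$$Q'(-1)\cong\ell Q\subseteq Q_+\to k(-1)$$
is the augmentation, so it is injective on $\operatorname{Tor}^Q(-,k)$. Hence $\operatorname{Tor}_i^Q(\ell Q,k)\to\operatorname{Tor}_i^Q(Q_+,k)$ is injective for all $i$. This is the map $\operatorname{Tor}^Q_{i+1}(Q'',k)\to\operatorname{Tor}^Q_{i+1}(k,k)$, so $Q\to Q''$ is large. Finally, divide the identity $P^Q_{Q''}=1+stP^Q_{Q'}$ by $P^Q$ and use Theorem 2.1. ∎

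## 3. Broken circuits and colon ideals

Since every dependent set contains a circuit, we have:

**(N)** If $D$ is dependent and $D\setminus\min D\subseteq I$, then $I$ is not nbc.

Call a family of linear forms *regular* on a finitely generated graded module $X$ if its first Koszul homology on $X$ vanishes. For $X\ne0$, this means that it is a regular sequence in one, equivalently every, order [BH, §1.6].

Let $\Delta$ be a finite simplicial complex. Suppose each vertex $\rho$ is given a vector $v_\rho\in k^E$ with $(v_\rho)_0=0$, and each face $\sigma$ is given a loopless matroid $M_\sigma$ on $E$. Define $\ell_i$ as before, so that $\ell_0=0$. For $I\subseteq[n]$ put
$$\ell_I=(\ell_i)_{i\in I},\qquad \Delta_I=\{\sigma\in\Delta: I\text{ is nbc in }M_\sigma\}.$$
Let $\mathcal N$ be the collection of subsets of $[n]$ that are nbc in $M_\varnothing$.

**Definition 3.1.** These data form a *matroid system* if:

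* **(S1)** For $\sigma\subseteq\tau$, every dependent set of $M_\sigma$ is dependent in $M_\tau$.
* **(S2)** For $\rho\in\sigma$, the vector $v_\rho$ is constant on each circuit of $M_\sigma$.
* **(S3)** For $I\in\mathcal N$, the family $\ell_I$ is regular on $k[\Delta_I]$.

By (S1) and (N), each $\Delta_I$ is a subcomplex, so (S3) makes sense. We have $\Delta_\varnothing=\Delta$. If $I\notin\mathcal N$, then $\Delta_I$ has no faces and $k[\Delta_I]=0$.

For $0\le m\le n$ and $J\subseteq\{m+1,\dots,n\}$, put
$$Q(J,m)=k[\Delta_J]/(\ell_1,\dots,\ell_m).$$

**Proposition 3.2.** *In a matroid system, for $1\le m\le n$ and $J\subseteq\{m+1,\dots,n\}$, multiplication by $\ell_m$ induces an exact sequence*
$$0\to Q(J\cup m,m-1)(-1)\xrightarrow{\ \mu\ } Q(J,m-1)\to Q(J,m)\to0.$$

*Proof.* Denote the three rings by $Q'$, $Q$ and $Q''$.

*Step 1: $\mu$ is well defined.* The kernel of the natural surjection $Q\to Q'$ is generated by the monomials $x_\sigma=\prod_{\rho\in\sigma}x_\rho$ with $\sigma\in\Delta_J\setminus\Delta_{J\cup m}$. Fix such a face $\sigma$. There is a circuit $C$ of $M_\sigma$, with least element $c$, such that $C\setminus c\subseteq J\cup m$. Since $J$ is nbc in $M_\sigma$, we have $m\in C\setminus c$. Thus $c<m$.

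We claim that
$$x_\sigma(\ell_m-\ell_c)=\sum_\rho\big((v_\rho)_m-(v_\rho)_c\big)x_\sigma x_\rho$$
is zero in $k[\Delta_J]$. The term for $\rho$ vanishes unless $\tau=\sigma\cup\rho$ lies in $\Delta_J$, so assume that it does. By (S1), $C$ contains a circuit $C'$ of $M_\tau$. Both $c$ and $m$ are smaller than all elements of $J$. If $C'$ omitted either of them, then $C'\setminus\min C'\subseteq J$, contradicting $\tau\in\Delta_J$. So $c,m\in C'$, and (S2) gives $(v_\rho)_m=(v_\rho)_c$.

This proves the claim, and hence $x_\sigma\ell_m=0$ in $Q$. So $\mu$ is well defined, and its cokernel is $Q''$.

*Step 2: $\mu$ is injective.* We prove this by induction on $m$, together with the statement

$(H_m)$: for every $J\subseteq\{m+1,\dots,n\}$, the family $\ell_J$ is regular on $Q(J,m)$.

Statement $(H_0)$ is (S3). Assume $(H_{m-1})$. Then $\ell_{J\cup m}$ is regular on $Q'$, so multiplication by $\ell_m$ is injective on both $Q'$ and $Q'/(\ell_J)$.

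The composite of $\mu$ with $Q\to Q'$ is multiplication by $\ell_m$. Therefore $\mu$ is injective, and so is its reduction $\bar\mu$ modulo $\ell_J$. The resulting short exact sequence gives an exact sequence of Koszul homology
$$H_1(\ell_J;Q)\to H_1(\ell_J;Q'')\to Q'/(\ell_J)\xrightarrow{\ \bar\mu\ }Q/(\ell_J).$$
The first term vanishes by $(H_{m-1})$, and $\bar\mu$ is injective. This proves $(H_m)$. ∎

**Theorem 3.3.** *Suppose that, in a matroid system, $\Delta_I$ is an induced subcomplex of $\Delta$ for every $I\in\mathcal N$. Then conclusions 1–4 of Theorem A hold for $\Delta$ and $A=k[\Delta]/(\ell_1,\dots,\ell_n)$.*

*Proof.* Put $R=k[\Delta]$. We show by induction on $m$ that, for $J\in\mathcal N$ with $J\subseteq\{m+1,\dots,n\}$, the map $R\to Q(J,m)$ is large and
$$\frac1{P^{Q(J,m)}}=\sum_{I\subseteq[m],\ I\cup J\in\mathcal N}\frac{(st)^{|I|}}{P^{k[\Delta_{I\cup J}]}}.$$

For $m=0$ this is (L2). For $m\ge1$, use the notation of Proposition 3.2. If $J\cup m\notin\mathcal N$, then $Q'=0$ and $Q''=Q$, so the assertion holds by induction. Otherwise $Q'=Q/(0:\ell_m)$ is nonzero, so $\ell_m\neq0$ in $Q$. By induction, $R\to Q$ and $R\to Q'$ are large. Hence $Q\to Q'$ is large by (L1). Lemma 2.2 and (L1) complete the inductive step.

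Taking $m=n$ and $J=\varnothing$ gives conclusion 1 and the formula in conclusion 2. Rationality follows from Backelin's theorem that a monomial ring has a rational multigraded Poincaré series [Bac, Ber].

Multiplying the formula by $P^R$ gives
$$P^R_A=\sum_{I\in\mathcal N}(st)^{|I|}P^R_{k[\Delta_I]}.$$
The term for $I=\varnothing$ is $1$, and each $k[\Delta_I]$ is a quotient of $R$ by variables. Hence $P^R_A$ is a polynomial in $st$ modulo $t^3$. Comparing coefficients of $t^2$ in $P^R=P^R_AP^A$ gives
$$\dim\operatorname{Tor}_2^A(k,k)_j=\dim\operatorname{Tor}_2^R(k,k)_j\qquad(j\ge3).$$
These numbers count minimal relations of degree $j$, which proves conclusion 3.

In particular, if $A$ is quadratic then $\Delta$ is flag. If $\Delta$ is flag, then $R$ is Koszul by Fröberg's theorem [Frö], so (L3) shows that $A$ is Koszul and has a linear resolution over $R$. Since Koszul algebras are quadratic, conclusion 4 follows. ∎

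## 4. Every $M$-fan is a matroid system

In this section $M$ is any loopless matroid, with any order on its ground set.

**Lemma 4.1.** *Let $\sigma$ be a cone of an $M$-fan. Then $M_w$ is the same matroid $M_\sigma$ for all $w$ in the relative interior of $\sigma$. These matroids satisfy (S1). Every point of $\sigma$ is constant on each connected component of $M_\sigma$, so (S2) also holds.*

*Proof.* For small $\varepsilon>0$ we have $M_{w+\varepsilon u}=(M_w)_u$. So $T(M_w)$ is the set of $u$ such that $w+\varepsilon u\in T(M)$ for all small $\varepsilon>0$. This set equals $\bigcup_{\tau\supseteq\sigma}(\tau+\operatorname{span}\sigma)$, which depends only on $\sigma$. A loopless matroid $N$ is determined by $T(N)$, since $F$ is a flat exactly when $e_F\in T(N)$. This proves the first assertion.

If $\sigma\subseteq\tau$ and $u$ is in the relative interior of $\tau$, then so is $w+\varepsilon u$. Thus $M_\tau=(M_\sigma)_u$, and every basis of $M_\tau$ is a basis of $M_\sigma$. This gives (S1).

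The last assertion follows from (1) for relative interior points, and by continuity for all points of $\sigma$. ∎

It follows that $\Sigma_I$ is a subfan, and that its support does not depend on $\Sigma$.

For any set $I\subseteq E$ that is nbc in $M$, define
$$\mathcal P_I(M)=\{F\text{ a flat of }M:\ I\setminus F\text{ is nbc in }M/F\}.$$
This poset contains $\varnothing$ and $E$.

**Lemma 4.2.**

1. *For $w\in T(M)$, the set $I$ is nbc in $M_w$ if and only if all upper level sets of $w$ lie in $\mathcal P_I(M)$.*
2. *Every maximal chain of $\mathcal P_I(M)$ is a maximal chain of flats. The order complex of $\mathcal P_I(M)\setminus\{\varnothing,E\}$ is Cohen–Macaulay over every field.*

*Proof.* (1) By formula (1), each circuit of $M_w$ is a circuit of $M/F$ for some upper level set $F$. This proves sufficiency. Conversely, let $F$ be a proper nonempty upper level set. Applying (S1) in $\Sigma_M$ shows that if $I$ is nbc in $M_w$, then it is nbc in $M_{e_F}=M|F\oplus M/F$.

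(2) Define an auxiliary order $\lhd$ on $E$ by listing the elements of $I$ in *decreasing* order, followed by all other elements. The terms "nbc" and "min" still refer to the original order.

*Claim.* Let $F\subsetneq G$ lie in $\mathcal P_I(M)$, and let $a$ be the $\lhd$-first element of $G\setminus F$. Then $F'=\operatorname{cl}(F\cup a)$ lies in $\mathcal P_I(M)$.

Suppose not, and let $C$ be a circuit of $M/F'$ with $C\setminus\min C\subseteq I$. If $C\not\subseteq G$, then $C\setminus G$ is dependent in $M/G$, and (N) contradicts $G\in\mathcal P_I(M)$. So $C\subseteq G$.

Since $F'$ is a flat, $|C|\ge2$, so $I$ meets $G\setminus F$. Therefore $a$ is the largest element of $I\cap(G\setminus F)$, and $a>\min C$. The set $C\cup a$ is dependent in $M/F$, and all its elements except possibly the least lie in $I$. By (N), this contradicts $F\in\mathcal P_I(M)$. The claim is proved.

By the claim, covers in $\mathcal P_I(M)$ are covers in the lattice of flats. This proves the first assertion.

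Label a cover $F\lessdot G$ by the $\lhd$-first element of $G\setminus F$. This is the standard EL-labelling of a geometric lattice [Bjö]. In an interval $[F,G]$, the unique increasing maximal chain is lexicographically first, and is obtained by repeatedly adjoining the $\lhd$-first missing element of $G$ and taking closure. When $F,G\in\mathcal P_I(M)$, the claim shows that this chain stays in $\mathcal P_I(M)$.

So the labelling restricts to an EL-labelling of $\mathcal P_I(M)$. The order complex of its proper part is therefore pure and shellable [Bjö], hence Cohen–Macaulay. ∎

We use the following standard fact.

**(CM)** If $k[\Gamma]$ is Cohen–Macaulay and a family of linear forms is linearly independent on every facet of $\Gamma$, then the family is regular on $k[\Gamma]$.

Indeed, such a family lowers the Krull dimension by its cardinality.

**Proposition 4.3.** *Every $M$-fan $\Sigma$, with the matroids $M_\sigma$, is a matroid system.*

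*Proof.* It remains to check (S3). Let $I\in\mathcal N$. By Lemma 4.2, $(\Sigma_M)_I$ is a Cohen–Macaulay complex of dimension $r-2$. The fans $\Sigma_I$ and $(\Sigma_M)_I$ have the same support, so their simplicial complexes are homeomorphic. The Cohen–Macaulay property is a topological invariant [Mun]. Thus $k[\Sigma_I]$ is Cohen–Macaulay, and every maximal cone $\sigma$ of $\Sigma_I$ has dimension $r-1$.

Fix such a cone. Let $W$ be the space of vectors with $w_0=0$ that are constant on each component of $M_\sigma$. By Lemma 4.1, $\sigma\subseteq W$. A loopless matroid of rank $r$ has at most $r$ components, so $\dim W\le r-1$. Hence $\sigma$ spans $W$, and every component of $M_\sigma$ has rank one.

Since $I$ is nbc in $M_\sigma$, each element of $I$ is the least element of its component. As $0\notin I$, the elements of $I\cup0$ lie in distinct components. So the coordinate projection $W\cap\mathbb Z^E\to\mathbb Z^I$ is surjective.

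The vectors $v_\rho$ with $\rho\in\sigma$ generate a subgroup of finite index in $W\cap\mathbb Z^E$, and the index is one if $\Sigma$ is unimodular. Hence the matrix $((v_\rho)_i)_{\rho\in\sigma,\,i\in I}$ has rank $|I|$ over $k$. Now apply (CM). ∎

Thus the conclusions of Theorem A hold for any $M$-fan whose subfans $\Sigma_I$ are all induced, for some order on $E$.

## 5. Proof of Theorem A and Corollary B

Assume hypothesis (c). By Theorem 3.3 and Proposition 4.3, it suffices to prove that each $\Sigma_I$ is induced.

Define the *height* of $i\in E$ to be the least $a$ with $i\in X_a$. By our numbering, height is weakly increasing on $E$; such orders go back to [BZ]. A modular hyperplane meets every rank-two flat, which gives:

**(M)** Any two distinct elements of the same positive height form a circuit together with some element of smaller height.

In particular, a set $I\in\mathcal N$ has at most one element of each positive height.

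**Lemma 5.1.** *Let $I\in\mathcal N$ and $w\in T(M)$. Then $I$ is nbc in $M_w$ if and only if both of the following hold.*

* (α) *$I\cap Y$ is nbc in $(M|Y)_{w|_Y}$.*
* (β) *$w_f\le w_i$ whenever $i\in I\setminus Y$ and $\{i,j,f\}$ is a circuit of $M$ with $j<i$.*

*Proof.* Suppose $I$ is nbc in $M_w$. By (1), each circuit of $(M|Y)_{w|_Y}$ is dependent in $M_w$, so (α) holds. If (β) failed for $\{i,j,f\}$, then $w_j=w_i<w_f$, because the minimum on a circuit is attained twice. Then $\{i,j\}$ would be dependent in $M_w$, contradicting (N).

Conversely, assume (α) and (β), and suppose that $I$ is not nbc in $M_w$. Then, for some real $c$ and the flat $F=\{w>c\}$, there is a circuit $D\subseteq\{w=c\}$ of $M/F$ such that
$$j=\min D,\qquad \varnothing\ne K:=D\setminus j\subseteq I.$$

Let $B$ consist of $F\cap Y$ together with one element of $F$ of each positive height occurring in $F$. By (M) and induction on height, $B$ spans $F$.

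No $f\in F$ has the same height as an element $i\in K\setminus Y$. Otherwise (M) gives a circuit $\{i,j',f\}$ with $j'<i$, and $w_f>w_i$ contradicts (β). Consequently:

(∗) $B\cup K$ has at most one element of each positive height.

Since each $X_a$ is a flat, we also have:

(∗∗) In a circuit of $M$ not contained in $Y$, the greatest height is attained at least twice.

Choose a circuit $C$ of $M$ with $D\subseteq C\subseteq D\cup B$. If $C\subseteq Y$, then $D$ is dependent in $(M|Y)_{w|_Y}$, contradicting (α). So the greatest height $a$ in $C$ is positive. By (∗) and (∗∗), $j$ has height $a$. All elements of $K$ exceed $j$, so they too have height $a$. By (∗), $K=\{i\}$ is a singleton.

By (M), there is a circuit $\{i,j,f\}$ with $f$ of height less than $a$. By (β), $f\notin F$. Since $j\in\operatorname{cl}(F\cup i)$, also $f\in\operatorname{cl}(F\cup i)$. So $\{i,f\}$ is a circuit of $M/F$, and there is a circuit $C'$ of $M$ with
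$$\{i,f\}\subseteq C'\subseteq B\cup\{i,f\}.$$
The greatest height in $C'$ is at least $a$, so it is not attained by $f$. By (∗), it is attained only once. This contradicts (∗∗). ∎

*Proof of Theorem A.* Let $\sigma$ be a cone of $\Sigma$ all of whose rays lie in $\Sigma_I$, and put $w=\sum_{\rho\in\sigma}v_\rho$. Each $v_\rho$ satisfies (α) and (β). We must show that $w$ does too.

Condition (β) is preserved by sums. Condition (α) is vacuous if $Y=\varnothing$. Otherwise, by Lemma 4.2(1) applied to $M|Y$, it suffices to show that each proper nonempty upper level set $U$ of $w|_Y$ is an upper level set of some $v_\rho|_Y$.

By the sign hypothesis in (c), for $i,j\in Y$ the inequality $w_i\ge w_j$ implies $(v_\rho)_i\ge(v_\rho)_j$ for all $\rho\in\sigma$. Choose $i\in U$ with $w_i$ least and $j\in Y\setminus U$ with $w_j$ greatest. Some $\rho\in\sigma$ has $(v_\rho)_i>(v_\rho)_j$, and then $U$ is an upper level set of $v_\rho|_Y$. Hence $\sigma\in\Sigma_I$, as required. ∎

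*Proof of Corollary B.* If $\hat1\in\mathcal G$, apply Theorem A(b) to the nested set fan. In general, $D(\mathcal L,\mathcal G)$ is the tensor product of the rings of the intervals $[\hat0,G]$, with $G$ maximal in $\mathcal G$. The nested set complex is the corresponding join. These intervals are supersolvable, and Poincaré series multiply under tensor products. The result follows. ∎

**Example 5.2.** In the lattice of partitions of a $d$-set, let $\mathcal G_b$ consist of the partitions with exactly one nonsingleton block, together with those having at most $b$ blocks, where $1\le b<d$. This is a building set by [BD, Proposition 2.11]. Its Chow ring always has a rational Poincaré series, and **it is Koszul exactly when $b\le2$ or $b\ge d-2$**. To see this, we check flagness.

* For $b\ge d-2$, the building set is maximal.
* For $b\le2$, consider a pairwise nested antichain with at least three members. It contains no coatom, so its members each have one nonsingleton block, and these blocks are disjoint. Its join is therefore not in $\mathcal G_b$, so the complex is flag.
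* For $3\le b\le d-3$, three disjoint nonsingleton blocks of total size $d-b+3$ give a minimal nonface of size three.

For $d\ge5$, the building set $\mathcal G_2$ is not maximal. It also fails Coron's hypothesis. After relabelling, every maximal modular chain contains the partition whose only nonsingleton block is $1234$. Its meet with $12\,|\,34\cdots d$ is not in $\mathcal G_2$.

## 6. Proof of Theorem C

**Part 1.** By Lemma 4.2(1), each $(\Sigma_M)_I$ is induced in the flag complex $\Sigma_M$. By Theorem 3.3, $k[\Sigma_M]\to\underline{\mathrm{CH}}(M)$ is large, and $\underline{\mathrm{CH}}(M)$ is Koszul and has a linear resolution over $k[\Sigma_M]$. The same holds for $N$.

The complex $\Sigma_N$ is induced in $\Sigma_M$. By (L1) and (L2), the composite
$$k[\Sigma_M]\to k[\Sigma_N]\to\underline{\mathrm{CH}}(N)$$
is large. It factors through the surjection $\underline{\mathrm{CH}}(M)\to\underline{\mathrm{CH}}(N)$ that kills $x_F$ whenever $F$ is not a flat of $N$. This surjection is large by (L1), and (L3) finishes the proof.

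**Part 2.** Now let $M$ have ground set $[n]$, and treat $0$ as an extra element. The augmented Chow ring is
$$\mathrm{CH}(M)=k[\Delta]/(\ell_1,\dots,\ell_n),\qquad \ell_i=y_i-\sum_{F\not\ni i}x_F.$$
Here $k[\Delta]$ has variables $y_i$ for $i\in[n]$ and $x_F$ for flats $F\ne[n]$. Its relations are $x_Fx_G=0$ for incomparable $F,G$, and $y_ix_F=0$ for $i\notin F$. In particular, $\Delta$ is flag.

A face $\sigma$ consists of a chain $F_1\subsetneq\dots\subsetneq F_q$ of proper flats and a subset of $F_1$, where $q\geq0$ and $F_{q+1}=[n]$. Assign the vector $e_i$ to $y_i$ and the vector $-e_{[n]\setminus F}$ to $x_F$. Put
$$M_\sigma=(\text{free matroid on }F_1\cup0)\ \oplus\ \bigoplus_{a=1}^q(M|F_{a+1})/F_a.$$

Adding a flat to the chain either changes only the free summand, or replaces another summand $M'$ by one of the form $M'|Z\oplus M'/Z$. Dependent sets stay dependent in both cases, so (S1) holds. Each circuit lies in some $F_{a+1}\setminus F_a$, so (S2) holds.

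Here $\mathcal N$ consists of all subsets of $[n]$. As in Lemma 4.2(1), $\Delta_I$ is the induced subcomplex on all the $y_i$ and those $x_F$ for which $I\setminus F$ is nbc in $M/F$.

For (S3), list these flats as $G_1,\dots,G_u$ in an order refining inclusion, and filter $k[\Delta_I]$ by the ideals $(x_{G_1},\dots,x_{G_b})$. It suffices to show that $\ell_I$ is regular on each quotient of this filtration. The top quotient is $k[y_1,\dots,y_n]$, on which $\ell_i$ acts as $y_i$.

The quotient belonging to $F=G_b$ is spanned by the monomials whose smallest flat is $F$. Up to a shift, it is
$$k[x_F,\ y_i:i\in F]\otimes k[\Gamma],$$
where $\Gamma$ is the order complex of the proper part of $\mathcal P_{I\setminus F}(M/F)$. By Lemma 4.2(2), this is a Cohen–Macaulay Stanley–Reisner ring. Each of its facets is given by a saturated chain $F=F_1\lessdot\dots\lessdot F_{q+1}=[n]$. On that facet,
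$$\ell_i=y_i\quad(i\in F),\qquad \ell_i=-(x_{F_1}+\dots+x_{F_a})\quad(i\in F_{a+1}\setminus F_a).$$
The set $F_{a+1}\setminus F_a$ is a parallel class of $M/F_a$, so it contains at most one element of $I$. Thus $\ell_I$ is linearly independent on every facet, and (CM) gives (S3).

By Theorem 3.3, $k[\Delta]\to\mathrm{CH}(M)$ is large, and $\mathrm{CH}(M)$ is Koszul and has a linear resolution over $k[\Delta]$. The complex for $N$ is an induced subcomplex of the complex for $M$, so the argument of Part 1 proves the last assertion. ∎

## 7. Proof of Theorem D

Let $E=U\sqcup V$ with $|U|=4$ and $|V|=3$. The lattice $\mathcal L$ consists of $E$ and all subsets containing neither $U$ nor $V$. As the face lattice of a polytope, it is graded and atomic.

Let $Q$ be the Chow ring of the Boolean lattice on $E$. It has variables $x_H$ for $\varnothing\ne H\subseteq E$. Its relations are $x_Hx_{H'}=0$ for incomparable $H,H'$, and $\sum_{H\ni i}x_H=0$ for $i\in E$. Put $z=x_E$ and $\mathfrak b_U=(x_H:U\subseteq H\ne E)$, and define $\mathfrak b_V$ likewise. Then
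$$D:=D(\mathcal L,\mathcal G_{\max})=Q/(\mathfrak b_U+\mathfrak b_V).$$

Set $x_\varnothing=1$. By [FY, Theorem 2], the relations of $Q$ have a Gröbner basis consisting of the products of incomparable variables and the polynomials
$$x_{H'}\Big(\sum_{K\supseteq H}x_K\Big)^{|H\setminus H'|}\qquad(H'\subsetneq H),\tag{2}$$
with leading terms $x_{H'}x_H^{|H\setminus H'|}$. In particular, $z^6\ne0$, and $x_Hz^{|E\setminus H|}=0$ for $H\ne E$.

Write a monomial supported on a chain as $mz^j$ with $z\nmid m$. Let $\operatorname{top}(m)$ be the largest set occurring in $m$, with $\operatorname{top}(1)=\varnothing$. Call the monomial *$U$-heavy* if $j\ge|U\setminus\operatorname{top}(m)|$.

Reducing a $U$-heavy monomial by (2), and discarding non-chains, produces only $U$-heavy monomials. Indeed, $j$ never decreases. The top can shrink only if it equals $H$ and all the new factors are $z$. In that case the new top contains $H'$, and $j$ increases by $|H\setminus H'|$.

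The ideal $\mathfrak b_U$ is spanned by $U$-heavy monomials, and likewise for $V$. So the normal form of an element of $\mathfrak c=\mathfrak b_U\cap\mathfrak b_V$ involves only monomials that are both $U$-heavy and $V$-heavy. If such a monomial $mz^j$ has degree at most $3$, then $m\ne1$, because $|U|=4$. Hence $j\le2$, and
$$|E\setminus\operatorname{top}(m)|\le2j\le j+2.$$
Thus $z^2$ annihilates every element of $\mathfrak c$ of degree at most $3$.

On the other hand,
$$(-z)^4=\prod_{i\in U}\ \sum_{i\in H\ne E}x_H$$
lies in $\mathfrak b_U$, because every nonzero term is supported on a chain whose top contains $U$. Similarly $z^3\in\mathfrak b_V$. So $z^4\in\mathfrak c$, while $z^2\cdot z^4\ne0$. Therefore $\mathfrak c$ has a minimal generator of degree $4$.

In the exact sequence
$$0\to\mathfrak c\to\mathfrak b_U\oplus\mathfrak b_V\to\mathfrak b_U+\mathfrak b_V\to0,$$
the middle term is generated in degree one. It follows that
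$$\operatorname{Tor}_2^Q(D,k)_4=\operatorname{Tor}_1^Q(\mathfrak b_U+\mathfrak b_V,k)_4\ne0.$$

Now consider the change-of-rings spectral sequence
$$\mathrm E^2_{p,q}=\operatorname{Tor}^D_p(k,k)\otimes\operatorname{Tor}^Q_q(D,k)\ \Longrightarrow\ \operatorname{Tor}^Q_{p+q}(k,k).$$
The only differentials affecting position $(0,2)$ come from positions $(2,1)$ and $(3,0)$. If $D$ were Koszul, both sources would be concentrated in internal degree $3$, since $\operatorname{Tor}_1^Q(D,k)$ lies in degree one. We would then have $\operatorname{Tor}_2^Q(k,k)_4\ne0$. This is impossible because $Q$ is quadratic. Hence $D$ is not Koszul. ∎
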